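\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\D}{\mathbb D}
\newcommand{\A}{A^2_{s-2}}
\newcommand{\h}{\mathcal H}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\covol}{\operatorname{covolume}}

\begin{document}

\title[Analytic vectors in Bergman space]{Analytic vectors in Bergman space, abelian integrals and von Neumann dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a torsion-free Fuchsian group of finite covolume acting on the weighted Bergman space $A^2_{s-2}$. Jones's theorem on zero sets says that the orbit of a reproducing kernel spans a dense subspace exactly when $s\leq 1+4\pi/\covol(\Gamma)$. We prove the same for the orbit of every non-zero function holomorphic near the closed disc. The statement fails if two boundary singularities are allowed. For all Fuchsian groups, with or without torsion, we treat arbitrary linear conditions on derivatives at the points of finitely many orbits. This settles Perelomov's completeness problem in every hyperbolic Landau level. For groups with cusps we calculate the von Neumann dimension generated by any finite set of analytic vectors.
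\end{abstract}

\maketitle

\section{Introduction}

For $s>1$ let $\mu_s$ be the measure $(1-|z|^2)^{s-2}dxdy$ on the unit disc $\D$. The Bergman space $\A$ consists of the holomorphic functions in $L^2(\mu_s)$, and $P$ will be the orthogonal projection onto it. All our Fuchsian groups $\Gamma$ have finite covolume, measured in curvature $-1$. Such a group has a projective unitary action on $L^2(\mu_s)$ and on $\A$, given up to phases by
$$\pi(\gamma)^{-1}f=(\gamma')^{s/2}f\circ\gamma .$$
We write $[S]$ for the closed span of the orbit of a set $S$ of vectors, and $\dim$ for von Neumann dimension over $\Gamma$. By \cite[Theorem 4.8]{jones},
$$d:=\dim\A=\frac{s-1}{4\pi}\covol(\Gamma).$$

The main theorem of Jones \cite{jones} is that a free orbit $\Gamma(z)$ lies in the zero set of a non-zero element of $\A$ if and only if $d>1$. For $d\neq1$ this goes back to Perelomov \cite{per} and Kelly-Lyth \cite{kl}. In terms of the reproducing kernel $\varepsilon_z$, what Jones proves is that $\dim[\varepsilon_z]=\min(1,d)$.

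Every vector $\xi$ satisfies $\dim[\xi]\leq\min(1,d)$, so its orbit can be complete only if $d\leq1$. This necessary condition is known in great generality and has been refined to take account of stabilisers \cite{bekka,rvv,as,cvv}. When it holds, some vector has a complete orbit, but the general theory does not say which. Jones handles $\varepsilon_z$ by dividing a function by $z-z_0$ to remove one zero while keeping the others. This already fails for a condition on $f'$, and so for the monomials $\xi=z^n$, $n\geq1$, whose orbits are the coherent states of the higher hyperbolic Landau levels. Necessary conditions for their completeness are in \cite{abgm,as,rvv}. The lack of a sufficient condition is noted in \cite[Section 9.1.3]{rvv}, where the question is called Perelomov's problem, and again in \cite{abreu}. For the Euclidean analogue on rational lattices see \cite{ghr}.

Call $\xi$ an \emph{analytic vector} if it is holomorphic in a neighbourhood of $\overline\D$. Our main result is that all of these behave like the kernel.

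\begin{theorem}\label{main}
Let $\Gamma$ be a torsion-free Fuchsian group and let $\xi\in\A$ be any non-zero analytic vector. Then $\dim[\xi]=\min(1,d)$. In particular, some non-zero function in $\A$ is orthogonal to the whole orbit of $\xi$ if and only if
$$s>1+\frac{4\pi}{\covol(\Gamma)}.$$
\end{theorem}

If $\xi$ may be singular at just two points of the circle then $\dim[\xi]$ can be arbitrarily small. When $\Gamma$ has cusps this can even happen with $\xi\in C^\infty(\overline\D)$. See appendix \ref{sharp}.

At $d=1$ the theorem makes every non-zero analytic vector cyclic and separating. So the polar decomposition by which Abreu \cite{abreu} and Diamantis and Rolen \cite{dr} obtain a wandering and tracelike vector from $\varepsilon_z$ can start from any of them.

When there is torsion the answer depends on the vector. Let $\mathcal E_z$ be the linear span of the vectors representing $f\mapsto f^{(n)}(z)$, $n\geq0$, so that $\mathcal E_0$ is the space of polynomials. Let $\Gamma_z$ be the stabiliser of $z$.

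\begin{theorem}\label{jets}
Let $\Gamma$ be any Fuchsian group, let $z_1,\dots,z_m$ lie in distinct orbits, and let $E_j\subset\mathcal E_{z_j}$ be finite dimensional subspaces invariant under $\Gamma_{z_j}$. Then
$$\dim[E_1\cup\dots\cup E_m]=\min\Big(d,\ \sum_j\frac{\dim_{\mathbb C}E_j}{|\Gamma_{z_j}|}\Big).$$
In particular, for every $n\geq0$ the orbit of $z^n$ is complete in $\A$ if and only if $d\leq1/|\Gamma_0|$.
\end{theorem}

Theorems 1.1 and 8.1 of \cite{jones} are the case where $E_j$ corresponds to all derivatives of order less than some $v_j$.

For groups with cusps, such as $PSL_2(\mathbb Z)$, we can treat any finite set of analytic vectors. Each of them is the projection of a compactly supported function, so we may put
$$\rho(\xi_1,\dots,\xi_k)=\inf\{\dim[\varphi_1,\dots,\varphi_k]\ :\ \varphi_j\in C_c^\infty(\D),\ P\varphi_j=\xi_j\}.$$
The dimensions on the right are ranks of Gram matrices with entries in the (twisted) group ring. Thus $\rho$ takes account only of the relations that hold for local reasons.

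\begin{theorem}\label{cusps}
If $\Gamma$ is a Fuchsian group that is not cocompact and $\xi_1,\dots,\xi_k$ are analytic vectors, then
$$\dim[\xi_1,\dots,\xi_k]=\min\big(d,\ \rho(\xi_1,\dots,\xi_k)\big).$$
\end{theorem}

All three proofs rest on theorem \ref{twist}. It says that if analytic vectors are viewed as functionals, then multiplying them by $e^u$, with $u$ an abelian integral, does not change the dimension they generate. This is an analytic relative of the invariance of $L^2$-Betti numbers under non-unitary twisting, studied by L\"uck \cite{lueck} and by Boschheidgen and Jaikin-Zapirain \cite{bj}. On a compact surface we replace $u$ by $tu$ and let $t\to\infty$, as in the Wiman--Valiron method \cite{hayman}, until only point evaluations are left. In the presence of cusps we use the invariance to move orders of vanishing from one cusp to another.

One case is left open.

\begin{problem}
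Does theorem \ref{cusps} hold for cocompact $\Gamma$? For such groups we calculate the dimension only in the situations of theorems \ref{main} and \ref{jets}.
\end{problem}

\section{Background in von Neumann dimension.}

Let $M=vN_\omega(\Gamma)$ be the von Neumann algebra generated by the twisted regular representation, $\lambda(\gamma)\lambda(\gamma')=\omega(\gamma,\gamma')\lambda(\gamma\gamma')$, where $\omega$ is the cocycle of $\pi$. Its trace is $\tr$, and $\pi$ makes $L^2(\mu_s)$ an $M$-module. The \emph{rank} $\rk T$ of a bounded $M$-linear map is the dimension of the closure of its range. We use the following standard facts (see \cite{ghj} and \cite[Section 3]{jones}).

\begin{enumerate}
\item Dimension is additive and vanishes only on the zero module. Also $\rk T=\rk T^*=\dim(\ker T)^\perp$.
\item Restriction to a subgroup of index $N$ multiplies dimensions by $N$.
\item $\dim[\eta]$ is the trace of the smallest projection in $M$ that fixes $\eta$. It equals $1$ exactly when $\eta$ is separating.
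\item Multiplying the $\pi(\gamma)$ by phases changes no dimension. So (1) also applies to maps that intertwine only up to phases.
\end{enumerate}

The next lemma comes from the subharmonicity of logarithms of determinants, which Brown \cite{brown} exploited in finite von Neumann algebras.

\begin{lemma}\label{generic}
Let $\h$ and $\mathcal K$ be modules of finite dimension.
\begin{enumerate}
\item The rank of $M$-linear maps $\h\to\mathcal K$ is lower semicontinuous for the operator norm.
\item If $T(t):\h\to\mathcal K$ is a holomorphic family of such maps on an open disc $U$, and $I\subset U$ is a closed segment of positive length, then $\rk T(t_0)\leq\sup_{t\in I}\rk T(t)$ for every $t_0\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Tr$ be the finite trace on the commutant of $M$ on $\h$ that assigns to a projection the dimension of its range. Then (1) follows from
$$\rk T=\sup_{\epsilon>0}\Tr\big(T^*T(\epsilon+T^*T)^{-1}\big).$$

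For (2) we may suppose $t_0\notin I$. Restricting the family to $(\ker T(t_0))^\perp$, we may also suppose that $\rk T(t)\leq m:=\rk T(t_0)$ for all $t$. Differentiation gives
$$\partial_t\partial_{\bar t}\Tr\log(1+T^*T)=\Tr\big((1+T^*T)^{-1}T'^*(1+TT^*)^{-1}T'\big)\geq0 .$$
So the functions $\Tr\log(1+LT^*T)/\log L$, $L\geq2$, are subharmonic. They are uniformly bounded on compact sets and tend pointwise to $\rk T(t)$ as $L\to\infty$. Take a disc $U'$, relatively compact in $U$, containing $I$ and $t_0$. The harmonic measure $\theta$ of $I$ in $U'\setminus I$, seen from $t_0$, is positive. Dominated convergence gives $m\leq\theta\sup_I\rk T+(1-\theta)m$.
\end{proof}

\section{Fuchsian groups and analytic functionals.}

Let $\mathcal O(\D)$ be the space of all holomorphic functions on $\D$. A linear functional $\ell$ on it is \emph{analytic} if
$$\|\ell\|_K=\sup\{|\ell(f)|:\ |f|\leq1\mbox{ on }K\}$$
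is finite for some compact $K\subset\D$. For $g\in\mathcal O(\D)$ we put $(g\ell)(f)=\ell(gf)$.

The monomials are orthogonal in $\A$, with $\|z^n\|^2$ comparable to $(n+1)^{1-s}$. Hence the formula $\ell(f)=\langle f,\xi\rangle$, $f\in\A$, is a bijection between analytic vectors and analytic functionals: both conditions say that $\ell(z^n)$ decays geometrically. By the Hahn--Banach theorem $\ell$ is integration against a compactly supported measure. Convolving it with a radial bump function shows that $\xi=P\varphi$ for some $\varphi\in C_c^\infty(\D)$.

\begin{definition}
Let $\ell=(\ell_1,\dots,\ell_k)$ be analytic functionals with vectors $\xi_1,\dots,\xi_k$. Put
$$\Lambda_\ell f=\big(\ell_j(\pi(\gamma)^{-1}f)\big)_{\gamma\in\Gamma,\ 1\leq j\leq k},$$
and let $r(\ell)$ be the rank of $\Lambda_\ell:\A\to\ell^2(\Gamma)^k$.
\end{definition}

If $K'$ is a compact neighbourhood of $K$ then $|\ell_j(f)|^2\leq C\|\ell_j\|_K^2\int_{K'}|f|^2d\mu_s$. The translates of $K'$ have bounded overlap, so $\|\Lambda_\ell\|\leq C_K\max_j\|\ell_j\|_K$. The adjoint of $\Lambda_\ell$ sends the basis vector $\delta_{\gamma,j}$ to $\pi(\gamma)\xi_j$. Thus $\Lambda_\ell$ is $M$-linear and
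$$r(\ell)=\dim[\xi_1,\dots,\xi_k].$$
By \ref{generic}, $r$ is lower semicontinuous for each norm $\|\cdot\|_K$.

\section{Zeros and wandering vectors.}

In this section $\Gamma$ is torsion-free. We need two known results, and include their short proofs. The first is Jones's theorem in terms of dimension.

\begin{proposition}[\cite{jones}]\label{zeros}
Let $z_1,\dots,z_m$ lie in distinct orbits and let $\ell$ consist of the functionals $f\mapsto f^{(n)}(z_j)$, $0\leq n<v_j$. Then $r(\ell)=\min(d,\sum v_j)$.
\end{proposition}

\begin{proof}
It suffices to show that $\Lambda_\ell$ is injective or has dense range. Suppose $f\neq0$ is in the kernel, with a zero of order $N\geq v_j$ at $z_j$. The functions $f/(z-z_j)^n$, $N-v_j<n\leq N$, lie in $\A$. Their images under $\Lambda_\ell$ span the $v_j$ coordinates attached to the point $z_j$. The range is invariant under $\Gamma$, so it is dense.
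\end{proof}

The second is due to Linnell \cite{lin1} when $\omega$ is trivial. The proof is the ordering argument also used in \cite{jones}.

\begin{lemma}\label{linnell}
A non-zero finite linear combination $a$ of the $\lambda(\gamma)$ is neither a left nor a right zero divisor in $M$. Consequently $[a\eta]=[\eta]$ for every vector $\eta$, and $\dim[\varphi]=1$ for every non-zero $\varphi\in C_c^\infty(\D)$.
\end{lemma}

\begin{proof}
Being a free group or an orientable surface group, $\Gamma$ has a left invariant order. Translating $a$ on the left, we may suppose that the identity $e$ is the least element of its support. Let $E\subset\ell^2(\Gamma)$ be the closed span of the $\lambda(\gamma)a$ with $\gamma>e$. Elements of $E$ vanish at $e$, so the component $b$ of $a$ orthogonal to $E$ is non-zero. For $\gamma>e$ we have $\lambda(\gamma)b\in E$. So $b$ is orthogonal to all its other translates, and $\dim[a]\geq\dim[b]=1$. Thus $xa=0$ implies $x=0$. The same holds for $a^*$.

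It follows that $(\epsilon+a^*a)^{-1}a^*a\to1$ strongly as $\epsilon\to0$, which gives $\eta\in[a\eta]$. Finally $\langle\pi(\gamma)\varphi,\varphi\rangle=0$ for all but finitely many $\gamma$. So $\langle x\varphi,\varphi\rangle=\tr(xa)$ for a positive $a$ as in the statement. If $x\varphi=0$ then $xa=0$, so $\varphi$ is separating.
\end{proof}

\section{Twisting by abelian integrals.}

Again $\Gamma$ is torsion-free. The surface $X=\D/\Gamma$ is a compact Riemann surface $\overline X$ of genus $g$ with $n\geq0$ cusps $x_1,\dots,x_n$ removed. Put $\kappa=(2g-2+n)/2$, so that $d=\kappa(s-1)$. At a cusp we use an upper half plane coordinate $x+iy$ in which the stabiliser is generated by translation by $1$. For $c\in\mathbb R^n$ we write $\Sigma c=\sum c_j$. Inequalities between such vectors are meant in every coordinate.

\begin{definition}
An \emph{abelian integral} is a function $u\in\mathcal O(\D)$ such that $du$ is the lift of a holomorphic differential on $X$ with at worst simple poles at the cusps. It is of the \emph{first kind} if there are no poles.
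\end{definition}

For such a function, $u\circ\gamma-u$ is constant for each $\gamma\in\Gamma$. We will also need substitutes for the real powers of the modular discriminant. Their use below follows a device of Rolen and Wagner described in \cite[Section 7]{jones}.

\begin{lemma}\label{delta}
If $n\geq1$ there are nowhere vanishing $\Delta_c\in\mathcal O(\D)$, $c\in\mathbb R^n$, with $\log\Delta_c$ linear in $c$, such that
$$W_c=|\Delta_c|^2(1-|z|^2)^{\Sigma c/\kappa}$$
is $\Gamma$-invariant and comparable to $y^{\Sigma c/\kappa}e^{-4\pi c_jy}$ near $x_j$. If $\Sigma c=0$ then $\log\Delta_c$ is an abelian integral whose differential has residues $c_j$.
\end{lemma}

\begin{proof}
Let $c$ be $2\kappa$ times a standard basis vector, and take a non-zero meromorphic differential $\theta$ on $\overline X$. The divisor $\sum(c_j-1)x_j-\operatorname{div}\theta$ has degree zero. So it is the residue divisor of a differential $\beta$ with simple poles, which can be normalised to have imaginary periods. Write the lift of $\theta\exp\int\beta$ as $\Delta_c\,dz$. This has the required properties. Choose logarithms of these $n$ functions and extend linearly.
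\end{proof}

For $c>0$ the function $W_c$ is bounded. Multiplication by $\Delta_c$ is then a bounded injection from the Bergman space with parameter $s$ to the one with parameter $s+\Sigma c/\kappa$. It intertwines the actions up to phases, and the second space has dimension $d+\Sigma c$.

\begin{theorem}\label{twist}
If $u$ is an abelian integral and $\ell$ is a finite family of analytic functionals, then $r(e^u\ell)=r(\ell)$.
\end{theorem}

\begin{proof}
The abelian integrals are spanned over $\mathbb C$ by those of the first kind and the $\log\Delta_c$ with $\Sigma c=0$. It suffices to prove, for $u$ of either type, that $r(e^{tu}\ell)\leq r(\ell)$ for all $\ell$ and all $t\in\mathbb C$. Indeed we may compose these inequalities, and we may reverse them by using $-t$. Note that $t\mapsto\Lambda_{e^{tu}\ell}$ is entire.

\emph{Suppose $u$ is of the first kind.} Then $(1-|z|^2)|u'|$ is bounded, so $|u|\leq C-C\log(1-|z|^2)$. Fix $\epsilon>0$ with $\beta=s-2\epsilon>1$. For $a,b$ in a small disc about $0$ in $\mathbb C$, the function $\chi_{a,b}=\exp(ia\re u+ib\im u)$ is bounded by $C(1-|z|^2)^{-\epsilon}$. For $f\in\A$ define
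$$T(a,b)f=\Big(\int_\D(\pi(\gamma)^{-1}f)\,\chi_{a,b}\,\overline{\xi_j}\,d\mu_s\Big)_{\gamma,j}.$$

We claim that these operators into $\ell^2(\Gamma)^k$ are uniformly bounded. The function $F=|f|(1-|z|^2)^{s/2}$ is square integrable for hyperbolic area. Since $\xi_j$ is bounded, the $(\gamma,j)$ entry is at most $C\,(SF)(\gamma(0))$, where $S$ is the integral operator with kernel $\cosh(\operatorname{dist}(z,w)/2)^{-\beta}$. Schur's test in the upper half plane, with test function $y^{1/2}$, shows that $S$ is bounded on $L^2$, because
$$\int_0^\infty v^{(\beta-3)/2}(1+v)^{1-\beta}dv<\infty .$$
Also $SF$ varies by a bounded factor on balls of radius $1$, so $\sum_\gamma(SF)(\gamma(0))^2\leq C\|SF\|^2$. This proves the claim. The entries are holomorphic in $(a,b)$, so $T(a,b)$ is a holomorphic family of $M$-linear maps.

For real $a,b$ the function $\chi=\chi_{a,b}$ has modulus one and $\chi\circ\gamma/\chi$ is constant. Multiplication by $\overline\chi$ is then a unitary of $L^2(\mu_s)$ commuting with $\pi$ up to phases. Therefore
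$$\rk T(a,b)=\dim[P\overline\chi\xi_1,\dots,P\overline\chi\xi_k]\leq\dim[\overline\chi\xi_1,\dots,\overline\chi\xi_k]=r(\ell).$$
Applying \ref{generic} first in $a$ and then in $b$ extends this to all small complex $a,b$.

Now $\chi_{-it,t}=e^{tu}$, and this function lies in $\A$ for small $t$. So $\int fe^{tu}\overline{\xi_j}\,d\mu_s=\ell_j(e^{tu}f)$ for polynomials $f$, and by continuity for all $f\in\A$. That is, $T(-it,t)=\Lambda_{e^{tu}\ell}$. We have proved the inequality for small $t$, and \ref{generic} gives it for all $t$.

\emph{Suppose $u=\log\Delta_c$ with $\Sigma c=0$.} Choose $b\in\mathbb R^n$ with $b>0$ and $b+c>0$. For small $t>0$ let $\h$ be the Bergman space with parameter $s-t\Sigma b/\kappa$, of dimension $d-t\Sigma b$. Both $\Delta_{tb}$ and $\Delta_{t(b+c)}=e^{tu}\Delta_{tb}$ multiply $\h$ injectively into $\A$. The operators $\Lambda_{e^{tu}\ell}\Delta_{tb}$ and $\Lambda_\ell\Delta_{t(b+c)}$ have the same entries up to phases, hence the same kernel. Thus
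$$\dim\ker\Lambda_{e^{tu}\ell}\geq\dim\ker(\Lambda_\ell\Delta_{t(b+c)})\geq d-t\Sigma b-r(\ell).$$
So $r(e^{tu}\ell)\leq r(\ell)+t\Sigma b$. Apply \ref{generic} with $I=[\delta/2,\delta]$ and let $\delta\to0$.
\end{proof}

\section{Proof of the main theorem.}

Call a functional \emph{finitely supported} if it is a finite linear combination of functionals $f\mapsto f^{(n)}(z)$.

\begin{proposition}\label{wv}
Let $\Gamma$ be torsion-free and cocompact, $u$ a non-constant abelian integral and $\ell\neq0$ an analytic functional. For some compact $K$, there is a non-zero finitely supported functional that is a $\|\cdot\|_K$-limit of scalar multiples of functionals $e^{tu}\ell$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of $K$.} There is a $\delta>0$ such that every component of the inverse image under $u$ of an open disc of radius $\delta$ has hyperbolic diameter at most $2$. To see this, surround a point $z_0$ by a circle of hyperbolic radius at most $1$ on which $|u-u(z_0)|\geq3\delta_0>0$. Inside it take a neighbourhood of $z_0$ on which $|u-u(z_0)|<\delta_0$. For $\delta\leq\delta_0$, a component meeting the neighbourhood cannot meet the circle. Finitely many such neighbourhoods cover a fundamental domain, and $u\circ\gamma-u$ is constant, so one $\delta$ works everywhere.

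Let $R$ be the infimum of $\max_{\operatorname{supp}\nu}|u|$ over the compactly supported measures $\nu$ representing $\ell$. Put $\epsilon=\delta^2/200$. Fix such a $\nu$, with support $K_0$, so that $|u|^2\leq R^2+\epsilon$ on $K_0$. Let $K$ be a closed disc containing all points within hyperbolic distance $2$ of $K_0$, and put $F(t)=\|e^{tu}\ell\|_K$.

\emph{Step 2: $F$ has exponential type at least $R$.} Otherwise Cauchy's estimates give $\|u^n\ell\|_K\leq CR_1^n$ for some $R_1<R$. Then
$$\psi(z)=\sum_{n\geq0}u(z)^{-n-1}\int u(\zeta)^n\,\frac{u(z)-u(\zeta)}{z-\zeta}\,d\nu(\zeta)$$
is holomorphic on $\{|u|>R_1\}$. If in addition $z\notin K$, then $1/(z-\zeta)$ is a uniform limit of polynomials on $K$, and the series telescopes to $\phi(z)=\int d\nu(\zeta)/(z-\zeta)$. So $\phi$ extends holomorphically from $\D\setminus K$ to $\D\setminus K_1$, where $K_1=K\cap\{|u|\leq R_1\}$. We have $\ell(f)=\frac1{2\pi i}\oint f\phi\,dz$ over a circle around $K$. By Cauchy's theorem the circle can be replaced by a cycle around $K_1$ inside $\{|u|<R\}$. This contradicts the definition of $R$.

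\emph{Step 3: choice of $t$.} There are arbitrarily large $T>0$ with
$$\max_{t\in\mathbb C}F(t)e^{-|t|^2/2T}\geq e^{T(R^2-\epsilon)/2}.$$
The maximum exists because $F$ has finite exponential type. If $R=0$ the inequality comes from $t=0$. If $R>0$ it comes from step 2 with $T=|t|/R$.

For each such $T$ choose a maximum point $t$, and put $a_T=\bar t/T$ and $m_T=e^{tu}\ell/F(t)$. Then $\|m_T\|_K=1$. Maximality gives $\|e^{\tau(u-a_T)}m_T\|_K\leq e^{|\tau|^2/2T}$ for all $\tau\in\mathbb C$. Cauchy's estimate on $|\tau|=\sqrt{nT}$ yields
\begin{equation}\label{moments}
\|(u-a_T)^nm_T\|_K\leq(en/T)^{n/2}\qquad(n\geq1).
\end{equation}
Moreover $2\re(tu)=T(|u|^2+|a_T|^2-|u-a_T|^2)$ and $F(t)\geq e^{T(R^2-\epsilon+|a_T|^2)/2}$. Hence
\begin{equation}\label{gauss}
|m_T(f)|\leq e^{\epsilon T}\int|f|\,e^{-T|u-a_T|^2/2}\,d|\nu|\qquad(f\in\mathcal O(\D)).
\end{equation}
Since $\|m_T\|_K=1$, this forces $a_T$ to lie within $\delta/4$ of $u(K_0)$ for large $T$. We let $T\to\infty$ along a sequence for which $a_T$ has a limit $a$, with $|a_T-a|<\delta/4$ throughout.

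\emph{Step 4: convergence.} Let $U$ be the union of the finitely many components of $\{|u-a|<\delta\}$ that meet the compact set $K_0\cap\{|u-a|\leq\delta/2\}$. By step 1, $U\subset K$ and $u$ maps $U$ properly onto the disc of radius $\delta$ about $a$. So $u_*\mathcal O_U$ is a holomorphic vector bundle on that disc, and is therefore trivial. The components of $U$ are simply connected by the maximum principle. By Runge's theorem we can thus approximate a frame by polynomials $p_1,\dots,p_q$ which are still a frame over the closed disc of radius $3\delta/4$.

Consequently every $f\in\mathcal O(\D)$ with $|f|\leq1$ on $K$ can be written uniquely as
$$f=\sum_jp_j\cdot(g_j\circ u)\quad\mbox{on }U\cap\{|u-a|<3\delta/4\},$$
with $g_j$ holomorphic and $|g_j|\leq C$. Here and below $C$ is independent of $f$ and $T$. The Taylor coefficients $g_{j,n}$ of $g_j$ at $a_T$ satisfy $|g_{j,n}|\leq C(2/\delta)^n$. Put $N=\lfloor T\delta^2/100\rfloor$ and
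$$f_N=\sum_j\sum_{n<N}g_{j,n}\,p_j\,(u-a_T)^n\in\mathcal O(\D).$$

On $K_0$ we have $|f-f_N|\leq C(4|u-a_T|/\delta)^N$. Where $|u-a_T|\leq\delta/4$ this is the estimate for the tail of the Taylor series. Elsewhere it holds for $f$ and $f_N$ separately. By \eqref{gauss},
$$|m_T(f-f_N)|\leq Ce^{\epsilon T}\Big(\frac{16N}{eT\delta^2}\Big)^{N/2}\leq Ce^{\epsilon T-N}\to0 .$$
By \eqref{moments},
$$\Big|m_T(f_N)-\sum_jg_j(a_T)m_T(p_j)\Big|\leq C\sum_{1\leq n<N}\Big(\frac{4en}{T\delta^2}\Big)^{n/2}.$$
This also tends to zero, since each term does and the $n$th is at most $2^{-n}$.

Pass to a subsequence on which each $m_T(p_j)$ has a limit $\beta_j$. Then $m_T$ converges in $\|\cdot\|_K$ to the functional $m(f)=\sum\beta_jg_j(a)$, and $\|m\|_K=1$. This functional kills every $f$ that is divisible by $u-a$ on $U$. As $u-a$ has finitely many zeros there, $m$ is finitely supported.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
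If $\Gamma$ has cusps then $\rho(\xi)=1$ by \ref{linnell}. The result is then a case of theorem \ref{cusps}, which is proved independently in the next section.

So let $\Gamma$ be cocompact and let $\ell$ be the functional of $\xi$. We must show that $r(\ell)\geq\min(1,d)$. By \ref{twist}, \ref{wv} and lower semicontinuity, we may suppose $\ell$ is finitely supported. Let $S$ be its support and $n_z$ its order at $z\in S$.

The holomorphic differentials on $X$ have no common zero, and the Abel--Jacobi map is injective. So every abelian integral $u$ outside a finite union of proper real subspaces has two properties: $u'\neq0$ on $S$, and $\re u(z)\neq\re u(w)$ whenever $z,w\in S$ lie in different orbits. For such a $u$, as $t\to+\infty$,
$$\ell(e^{tu}f)=\sum_{z\in S}e^{tu(z)}t^{n_z}\big(\beta_zf(z)+O(1/t)\big),\qquad\beta_z\neq0,$$
uniformly for $f$ bounded by $1$ on a compact neighbourhood of $S$. The dominant terms are those with the largest $\re u(z)$ and, among them, the largest $n_z$. They all come from one orbit $\Gamma(z_0)$.

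Normalise, and pass to a sequence of $t$ along which the phases converge. The limit is a non-zero finite combination of evaluations on $\Gamma(z_0)$. Its vector is $a\varepsilon_{z_0}$ with $a$ as in \ref{linnell}. By \ref{twist}, lower semicontinuity, \ref{linnell} and \ref{zeros},
$$r(\ell)\geq\dim[a\varepsilon_{z_0}]=\dim[\varepsilon_{z_0}]=\min(1,d).$$
\end{proof}

\section{Use of the cusps.}

To begin with, let $\Gamma$ be torsion-free with $n\geq1$ cusps, and fix a finite family $\ell$ of analytic functionals. Choose $Y$ so that the regions $y>Y$ give disjoint embedded neighbourhoods of the cusps. For $c\in\mathbb R^n$ let $w_c$ be the $\Gamma$-invariant function equal to $e^{-4\pi c_jy}$ on the $j$th neighbourhood and to $1$ elsewhere. Put
$$\h(c)=\mathcal O(\D)\cap L^2(w_c\mu_s),\qquad V(c)=\{f\in\h(c):\Lambda_\ell f=0\}.$$
These are $M$-modules under $\pi$, and $\h(0)=\A$. Informally, $\h(c)$ allows a pole of real order $c_j$ at $x_j$. The operator $\Lambda_\ell$ is bounded on $\h(c)$, because $w_c$ is bounded below on the orbit of any compact set.

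\begin{lemma}\label{sum}
We have $\dim\h(c)=\max(0,d+\Sigma c)$ and $\dim V(c)=v(\Sigma c)$, where $v$ is a non-decreasing $1$-Lipschitz function on $\mathbb R$ vanishing on $(-\infty,-d]$.
\end{lemma}

\begin{proof}
For $\Sigma c>-d$ define $\widetilde\h(c)$ and $\widetilde V(c)$ using the weight $W_c$ of \ref{delta} in place of $w_c$. Multiplication by $\Delta_c$ identifies $\widetilde\h(c)$ with the Bergman space of dimension $d+\Sigma c$. It identifies $\widetilde V(c)$ with the kernel of $\Lambda_{\Delta_{-c}\ell}$ on that space. By \ref{twist} the dimension of this kernel depends only on $\Sigma c$. Call it $v(\Sigma c)$.

For $c<c'$ there is a continuous inclusion $\widetilde\h(c)\subset\widetilde\h(c')$. So both the nullity $v(a)$ and the rank $d+a-v(a)$ of $\Lambda_\ell$ are non-decreasing in $a$. As $0\leq v(a)\leq d+a$, extending $v$ by zero gives a function with the stated properties.

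For $c'<c<c''$ there are continuous inclusions $\widetilde V(c')\subset V(c)\subset\widetilde V(c'')$, whenever the outer spaces are defined. Continuity of $v$ gives $\dim V(c)=v(\Sigma c)$. The case $\ell=0$ gives the formula for $\h(c)$.
\end{proof}

We now vary only the first cusp and write $V(a)$ for $V(a,0,\dots,0)$. Transfer functions, with weight $s$, to the half plane at $x_1$. By the Paley--Wiener theorem, each $f\in V(a)$ satisfies, for $y>Y$,
\begin{equation}\label{pw}
f(z)=\int_{-\infty}^a\hat f(\alpha)e^{-2\pi i\alpha z}d\alpha,\qquad
\int_{\mathbb R}|f(x+iy)|^2dx=\int|\hat f(\alpha)|^2e^{4\pi\alpha y}d\alpha .
\end{equation}
Let $G(a)$ be the smallest measurable set, modulo null sets, outside which $\hat f$ vanishes for all $f\in V(a)$. It increases with $a$. We write $|S|$ for the Lebesgue measure of $S$.

\begin{lemma}\label{two}
Let $0<h\leq1$ and $S=G(a)\cap[a-h,a]$. Then $v(a)-v(a-h)\leq|S|$. If $v$ is differentiable at $a$ then also $|S|\leq hv'(a)$.
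\end{lemma}

\begin{proof}
Let $\sigma$ generate the stabiliser of the cusp, with the phase chosen so that $\pi(\sigma)f(z)=f(z-1)$. This operator multiplies $\hat f$ by $e^{2\pi i\alpha}$. Its spectral distribution for $\tr$ is Haar measure.

By \eqref{pw} there is an $\eta\in V(a)$ with $\langle f,\eta\rangle=\int_S\hat f\,d\alpha$ for all $f\in V(a)$. The map $\alpha\mapsto e^{2\pi i\alpha}$ is injective on $S$ up to a null set. So $f\in V(a)$ is orthogonal to all the $\pi(\sigma)^m\eta$ exactly when $\hat f$ vanishes on $[a-h,a]$. By minimality of $G(a)$, the smallest spectral projection $p$ of $\pi(\sigma)$ fixing $\eta$ is that of the set $e^{2\pi iS}$. Thus $\tr p=|S|$, and $\dim[\eta]\leq|S|$.

Let $f\in V(a)$ be orthogonal to $[\eta]$. For each translate $f_1$ of $f$, the function
$$y\mapsto e^{-4\pi(a-h)y}\int|f_1(x+iy)|^2dx$$
is non-increasing by \eqref{pw}. So for $h'<h$ the integral of $|f_1|^2e^{-4\pi(a-h')y}y^{s-2}$ over $y>Y$ is at most a constant times the integral of $|f_1|^2$ over $Y<y<Y+1$. Summing over the horodiscs above $x_1$, we find that $V(a)\ominus[\eta]$ is continuously included in $V(a-h')$. Hence $v(a)-|S|\leq v(a-h')$. Letting $h'\to h$ gives the first inequality.

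For the second we use M.~Hall's theorem \cite{hall} that a finitely generated subgroup of a free group is an intersection of subgroups of finite index. Choose decreasing subgroups $\Gamma_m$, of finite index $N_m\to\infty$, with intersection $\langle\sigma\rangle$. Apply \ref{sum} to $\Gamma_m$ and the translates of $\ell$ by coset representatives, obtaining a function $v_m$. The order attached to a cusp of $\Gamma_m$ by the weight $w_c$ is its width times the order at the cusp of $\Gamma$ below it. The widths above each cusp add up to $N_m$, so $v_m(N_ma)=N_mv(a)$.

The cusp of $\Gamma_m$ fixed by $\sigma$ has width one. Start from $V(a)$ and lower the order by $h$ at this cusp alone. The result is a $\Gamma_m$-module of dimension $N_mv(a-h/N_m)$. It is continuously included in $V(a)$ and is orthogonal there to $\eta$, hence to the $\Gamma_m$-orbit of $\eta$. If $p_m$ is the smallest projection in $vN_\omega(\Gamma_m)$ fixing $\eta$, it follows that
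$$\tr p_m\leq N_m\big(v(a)-v(a-h/N_m)\big).$$
Let $q$ be a weak limit point of the $p_m$. Then $0\leq q\leq1$, $q\eta=\eta$ and $\tr q\leq hv'(a)$. The Fourier coefficients of $q$ are supported on $\langle\sigma\rangle$, so $q$ is a function of $\pi(\sigma)$. Its spectral projection at $1$ fixes $\eta$. Hence $q\geq p$ and $|S|\leq hv'(a)$.
\end{proof}

\begin{proposition}\label{stable}
If $\Lambda_\ell$ is not injective on $\A$, then $\Lambda_\ell\h(c)\subset\overline{\Lambda_\ell\A}$ for all $c\geq0$.
\end{proposition}

\begin{proof}
Let $Q$ be the set where $v'$ exists and is positive. If $b\in Q$ and $b<a$, the first inequality of \ref{two} shows that $G(b)$, and hence $G(a)$, has positive lower density to the left of $b$. By Lebesgue's density theorem almost all such $b$ belong to $G(a)$. The second inequality now gives, wherever $v'(a)$ exists,
\begin{equation}\label{slope}
hv'(a)\geq|Q\cap[a-h,a]|\qquad(0<h\leq1).
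\end{equation}

Let $a_0$ be the largest zero of $v$. By hypothesis $a_0<0$. Since $v$ is Lipschitz, $|Q\cap[a_0,a]|>0$ for all $a>a_0$. Taking $h=1$ in \eqref{slope} shows that $Q$ contains almost all of $(a_0,a_0+1]$, and then inductively almost all of $(a_0,\infty)$. Taking $h$ small then gives $v'=1$ almost everywhere on $(a_0,\infty)$.

So for $c\geq0$ the rank $d+\Sigma c-v(\Sigma c)$ of $\Lambda_\ell$ on $\h(c)$ equals its rank on $\A\subset\h(c)$. The two ranges therefore have the same closure.
\end{proof}

\begin{proof}[Proof of theorem \ref{cusps}]
Now $\Gamma$ may have torsion. Let $\ell$ be the family of functionals of the $\xi_j$. Clearly $r(\ell)\leq\min(d,\rho)$. We suppose $r(\ell)<d$ and show that $\rho\leq r(\ell)$.

Choose $\varphi_j\in C_c^\infty(\D)$, supported in a compact set $K$, with $P\varphi_j=\xi_j$. Let $Z=\ker\Lambda_\ell^*\subset\ell^2(\Gamma)^k$ be the module of relations between the $\pi(\gamma)\xi_j$. Its dimension is $k-r(\ell)$. We will correct the $\varphi_j$ so that they satisfy all these relations.

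For $b\in Z$ the locally finite sum
$$\Phi_b=\sum_{\gamma,j}b_{\gamma,j}\,\pi(\gamma)\varphi_j$$
is smooth, lies in $L^2(\mu_s)$ and is supported in $\Gamma K$. Define the spaces $\h(c)$ using a torsion-free subgroup of finite index. Apply \ref{stable} to that subgroup and the translates of $\ell$ by coset representatives. It gives
\begin{equation}\label{orth}
\int f\,\overline{\Phi_b}\,d\mu_s=\langle\Lambda_\ell f,b\rangle=0\qquad(f\in\h(c),\ c\geq0).
\end{equation}

Put $Dg=(1-|z|^2)^{2-s}\partial g/\partial z$. Integration by parts shows that $PDg=0$ for $g\in C_c^\infty(\D)$. Writing $\pi(\gamma)^{-1}f=\theta_\gamma\cdot f\circ\gamma$, define
$$\pi'(\gamma)^{-1}g=\overline{(\gamma'/\theta_\gamma)}\cdot g\circ\gamma .$$
Then $\pi'$ has the same cocycle as $\pi$, and $D\pi'(\gamma)=\pi(\gamma)D$. The smooth function $g_b$ defined by
$$\overline{g_b(z)}=\frac1\pi\int\frac{\overline{\Phi_b(\zeta)}}{z-\zeta}\,d\mu_s(\zeta)$$
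satisfies $Dg_b=\Phi_b$.

By Riemann--Roch there is a $\Gamma$-invariant $J\in\mathcal O(\D)$ with a pole at every cusp. Scale it so that $|J|\leq1$ on $K$. For fixed $z$ and $m$, the function $\zeta\mapsto(J(\zeta)^m-J(z)^m)/(\zeta-z)$ lies in $\h(c)$ for large $c$. So \eqref{orth} gives
$$J(z)^m\,\overline{g_b(z)}=\frac1\pi\int\frac{J(\zeta)^m\,\overline{\Phi_b(\zeta)}}{z-\zeta}\,d\mu_s(\zeta).$$
The right side is bounded in $m$. Hence $g_b$ vanishes on the non-empty invariant open set $O=\{|J|>1\}$, whose complement is compact modulo $\Gamma$. Solutions of $Dg=0$ are antiholomorphic, so $g_b$ is the only solution of $Dg=\Phi_b$ vanishing on $O$. In particular $g_{\lambda(\gamma)b}=\pi'(\gamma)g_b$.

Choose $\chi\in C_c^\infty(\D)$ with $\sum_\gamma\chi\circ\gamma=1$ outside $O$. Choose also a relatively compact open disc $B$ that contains the support of $\chi$ and meets $O$. Let $I$ be the finite set of $(\gamma,j)$ with $\gamma K\cap B\neq\emptyset$. If $b\in Z$ vanishes on $I$ then $g_b$ is antiholomorphic on $B$, hence zero there. So the linear map $b\mapsto\chi g_b$ factors through restriction to $I$. That is, there are $\psi_{\gamma,j}\in C_c^\infty(\D)$ with
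$$\chi g_b=\sum_{(\gamma,j)\in I}b_{\gamma,j}\psi_{\gamma,j}\qquad(b\in Z).$$
Put $\psi_j=\sum_{\gamma:(\gamma,j)\in I}\pi'(\gamma)^{-1}\psi_{\gamma,j}$. Since $(\lambda(\tau)^{-1}b)_{\gamma,j}=\overline{\omega(\tau,\gamma)}\,b_{\tau\gamma,j}$, we obtain
$$g_b=\sum_{\tau\in\Gamma}\pi'(\tau)\big(\chi\,g_{\lambda(\tau)^{-1}b}\big)=\sum_{\gamma,j}b_{\gamma,j}\,\pi'(\gamma)\psi_j ,$$
all the sums being locally finite.

Now apply $D$. The functions $\varphi_j'=\varphi_j-D\psi_j\in C_c^\infty(\D)$ satisfy $P\varphi'_j=\xi_j$, and $\sum b_{\gamma,j}\pi(\gamma)\varphi_j'=0$ for all $b\in Z$. Therefore
$$\rho\leq\dim[\varphi_1',\dots,\varphi_k']\leq k-\dim Z=r(\ell).$$
\end{proof}

\begin{corollary}
Let $\Gamma$ have cusps and let $L$ be the least common multiple of the orders of its finite subgroups. A finite set of analytic vectors generates either all of $\A$ or a submodule with dimension in $\frac1L\mathbb Z$. For $PSL_2(\mathbb Z)$ the dimension is thus $(s-1)/12$ or a multiple of $1/6$.
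\end{corollary}

\begin{proof}
$\Gamma$ is a free product of cyclic groups, so $\omega$ may be taken to be trivial. Linnell \cite{lin2} proved that the rank of any matrix over the complex group ring of a virtually free group lies in $\frac1L\mathbb Z$. Applied to Gram matrices this gives $\rho\in\frac1L\mathbb Z$.
\end{proof}

\section{Fixed points and derivatives.}

\begin{proof}[Proof of theorem \ref{jets}]
Let $\Psi<\Gamma$ be torsion-free of finite index $N$. The finite group $\Gamma_{z_j}$ acts freely on $\Psi\backslash\Gamma$, so $\Gamma(z_j)$ splits into $N/|\Gamma_{z_j}|$ orbits of $\Psi$. To the point $\gamma(z_j)$ is attached the space $\pi(\gamma)E_j\subset\mathcal E_{\gamma(z_j)}$, which by invariance depends only on the point. Both sides of the formula are thus multiplied by $N$ on passing to $\Psi$. So we may suppose that $\Gamma$ is torsion-free. Put $v_j=\dim_{\mathbb C}E_j$. Only the lower bound $\min(d,\sum v_j)$ needs proof.

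There is an abelian integral $u$ with $u'(z_j)\neq0$ for all $j$. In positive genus this holds because the holomorphic differentials have no common zero. In genus zero take a differential with simple poles at just two cusps.

In the local coordinate $w=u-u(z_j)$, the functionals of the vectors in $E_j$ have the form
$$f\mapsto q(d/dw)f|_{w=0},$$
where $q$ runs through a $v_j$-dimensional space $Q_j$ of polynomials. Multiplication by $e^{tu}$ replaces $q(x)$ by $e^{tu(z_j)}q(x+t)$. The translates of $Q_j$ lie in a fixed finite dimensional space, and their Pl\"ucker coordinates are polynomials in $t$. So they have a limit in the Grassmannian as $t\to\infty$. The limit is invariant under translation, hence under differentiation. It is therefore the space of polynomials of degree less than $v_j$.

Thus suitable bases of the twisted spaces converge to bases of the spaces spanned by $f\mapsto f^{(n)}(z_j)$, $0\leq n<v_j$. The lower bound follows from \ref{twist}, lower semicontinuity and \ref{zeros}. For the last assertion of the theorem, note that $\mathbb Cz^n\subset\mathcal E_0$ is invariant under rotations.
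\end{proof}

\appendix
\section{Vectors with one or two singular points.}\label{sharp}

\begin{proposition}
Let $\gamma\in\Gamma$ have infinite order and let $\epsilon>0$. There is a non-zero $\xi\in\A$ with $\dim[\xi]<\epsilon$ that extends holomorphically across the unit circle except at the fixed points of $\gamma$. If $\gamma$ is parabolic then in addition $\xi\in C^\infty(\overline\D)$.
\end{proposition}

\begin{proof}
The spectral distribution of $U=\pi(\gamma)$ for $\tr$ is Haar measure. Take a finite smooth partition of unity on the circle whose supports have Haar measure less than $\epsilon$. For one of its members $\phi$, the vector $\xi=\phi(U)1$ is non-zero. It is fixed by a projection of trace less than $\epsilon$, so $\dim[\xi]<\epsilon$. With $w_n=\gamma^n(0)$ we have
$$\xi(z)=\sum_{n\in\mathbb Z}c_n\frac{(1-|w_n|^2)^{s/2}}{(1-\overline{w_n}z)^s},$$
where $|c_n|=|\hat\phi(n)|$ decays faster than any power of $|n|$. The $w_n$ accumulate only at the fixed points of $\gamma$, so the series converges uniformly near every other point of the circle. If $\gamma$ is parabolic then $1-|w_n|\geq c/(1+n^2)$, and all the differentiated series converge uniformly on $\overline\D$.
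\end{proof}

\end{document}
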